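# Virtual 1-domination of 3-manifolds via the 3-torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Liu and Sun that every closed oriented hyperbolic 3-manifold has a finite cover with a degree-one map onto any given closed oriented 3-manifold. The map can be given an arbitrarily small Lipschitz constant. We immerse the punctured target in the 3-torus and pull it back along one fixed map. An elementary argument about convex sets then shows that the pullback embeds in a cover.

## 1. Introduction

Manifolds are smooth and, unless stated otherwise, connected.

**Theorem** (Liu–Sun [LS, Theorems 1.1 and 1.3]). *Let $M$ be a closed oriented hyperbolic 3-manifold and $N$ a closed oriented 3-manifold. Then there are a finite cover $M'$ of $M$ and a degree-one map $f\colon M'\to N$. Given a Riemannian metric on $N$ and $\kappa>0$, one can choose $M'$ and $f$ so that $f$ is $\kappa$-Lipschitz.*

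### Previous proofs

Sun [S1] obtained maps of degree 2, and Liu and Sun [LS] improved the degree to 1. Sun [S2] later extended the degree-one statement, by the same strategy, to all closed oriented $M$ of positive simplicial volume. I know of no proof by another method.

That strategy first reduces to hyperbolic $N$ [BW]. It then builds in $M$, out of good pants, a 2-complex modelled on a triangulation of $N$. In addition to the work of Kahn–Markovic and Agol, it needs:

- the computation of the panted cobordism group [LM];
- a connection principle with homological control in the frame bundle [Li];
- a calculation showing that a $\mathbb Z/2$ obstruction vanishes [LS];
- the estimates of [S1, Section 4], which show that the 2-complex is $\pi_1$-injective and identify its convex core.

### What is new

The proof below needs none of these four steps, and no reduction to hyperbolic $N$. The Kahn–Markovic theorem enters only through its statement.

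In §2 we use three surface subgroups to build a degree-one map $h$ from a finite cover of $M$ to $T^3=\mathbb R^3/\mathbb Z^3$. This map does not depend on $N$. In §3 we prove a closing property of $h$ (Proposition 5), which is the main new point. In §4 we immerse $N$ minus a ball in $T^3$ at a large scale and pull it back along $h$. By the closing property, a suitable component of the pullback embeds in a finite cover. Collapsing its complement gives $f$.

Several ideas are borrowed. Maps to a torus defined by hypersurfaces with a single common point, and fibre products with such maps, come from strict hyperbolization [CD]; see [BRR] for the use of separability in that setting. Arranging that nearby convex sets intersect is familiar from combination theorems such as [BC]. Lemma 3 adapts the classical argument that intersection graphs of subtrees of a tree are chordal [Ga]. The last step, embedding in a finite cover and collapsing, is as in [S1, LS].

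### Results used

Write $M=\mathbb H^3/G$.

**(S) Surfaces** (Kahn–Markovic [KM]; see [CF, Theorem 1.1], where this is phrased as separating two planes). Every closed annulus in $\partial\mathbb H^3$ bounded by two disjoint round circles contains the limit curve of a quasi-Fuchsian closed surface subgroup of $G$ that separates the two open discs complementary to the annulus.

**(L) Separability** (Agol [Ag, Corollary 9.4], building on work of Wise). Finitely generated subgroups of $G$ are separable. We use two consequences.

- **(L1)** (Scott [Sc, Lemma 1.4].) Let $H\le\Gamma\le G$, with $H$ finitely generated and $\Gamma$ of finite index. Then each compact subset of $\mathbb H^3/H$ projects injectively to some intermediate finite cover of $\mathbb H^3/\Gamma$.
- **(L2)** (Minasyan [Mi].) If $P,Q\le G$ are quasiconvex and $g\in G\setminus PQ$, then $g\notin PQL$ for some finite-index normal subgroup $L$ of $G$.

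**(I) Immersion** (Whitehead [Wh], Hirsch [Hi]). Every open orientable 3-manifold, being parallelizable, immerses smoothly in $\mathbb R^3$.

## 2. A map to the torus

### Three convex sets

Use the Klein model of $\mathbb H^3$, the open unit ball with positively oriented coordinates $z_1,z_2,z_3$. For $i=1,2,3$, apply (S) to the annulus $|z_i|\le 1/4$ to get a surface subgroup $A_i$. After passing to a subgroup of index at most two, $A_i$ preserves each side of its limit curve. Let $X_i$ be the closed $\frac1{10}$-neighbourhood of the convex hull of this curve.

The set $X_i$ is convex. As for any such quasi-Fuchsian group, the pair $(\mathbb H^3/A_i,\,X_i/A_i)$ is homeomorphic to $(S\times\mathbb R,\,S\times[0,1])$ for a closed surface $S$, and $\mathbb H^3\setminus X_i$ has two components, one facing each side of the limit curve. Hyperbolic distance is at least Euclidean distance, so $X_i\subset\{|z_i|<1/2\}$. The half-spaces $z_i\le-1/2$ and $z_i\ge1/2$ lie in different components of $\mathbb H^3\setminus X_i$, which we call $X_i^-$ and $X_i^+$.

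Choose a smooth $A_i$-invariant function $u_i\colon\mathbb H^3\to[0,1]$ that equals $0$ on $X_i^-$, equals $1$ on $X_i^+$, and satisfies $0<u_i<1$ exactly on $\operatorname{int}X_i$. The sets $\{u_i\ne0\}$ and $\{u_i\ne1\}$ are connected. Put

$$u=(u_1,u_2,u_3),\qquad I=(0,1)^3,\qquad D=u^{-1}(I)=\bigcap_i\operatorname{int}X_i .$$

The set $D$ is convex and lies in the interior of the cube $C=[-\frac12,\frac12]^3\subset\mathbb H^3$. The map $u$ sends each face of $C$ into the corresponding face of $[0,1]^3$. So, as a map of cubes taking boundary to boundary, it is linearly homotopic to a translation. Hence

$$\text{the proper map } u\colon D\to I \text{ has degree one.}\tag{1}$$

In particular $D\neq\emptyset$.

### A finite cover

**Lemma 1.** *Let $P,Q\le G$ act cocompactly on nonempty closed convex sets $Y,Z\subset\mathbb H^3$ respectively. Then $P$ lies in a finite-index subgroup $G'\le G$ such that every $g\in G'$ with $d(Y,gZ)\le8$ belongs to $PQ$.*

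*Proof.* By cocompactness and discreteness, the elements $g\in G$ with $d(Y,gZ)\le 8$ form finitely many double cosets $Pg_kQ$. The groups $P$ and $Q$ are quasiconvex. So (L2) gives a finite-index normal subgroup $L$ such that $g_k\notin PQL$ whenever $g_k\notin PQ$. Take $G'=PL$. If $g\in G'\cap Pg_kQ$, then $g_k\in PLQ=PQL$. Hence $g_k\in PQ$, and so $g\in PQ$. ∎

Given a subgroup $\Gamma\le G$, call the sets $gX_i$ with $g\in\Gamma$ the *walls of type $i$*.

**Lemma 2.** *There is a finite-index subgroup $\Gamma\le G$ with the following properties.*

*(a) If $g\in\Gamma$ and $gX_i$ meets $X_i$, then $g\in A_i$. In particular, distinct walls of the same type are disjoint.*

*(b) Any two walls at distance at most $8$ meet.*

*(c) Any triple of walls of types $1,2,3$ with a common point equals $(gX_1,gX_2,gX_3)$ for some $g\in\Gamma$.*

*Proof.* Apply Lemma 1 to $A_i,A_j$ acting on $X_i,X_j$, for all nine pairs $(i,j)$. Let $G_0$ be the intersection of the resulting subgroups. Every $\Gamma\le G_0$ satisfies (a). It also satisfies (b): if $g=aa'$ with $a\in A_i$ and $a'\in A_j$, then $X_i\cap gX_j=a(X_i\cap X_j)\ne\emptyset$.

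For (c), note that $A_1\cap A_2$ acts cocompactly on $X_1\cap X_2$. Indeed, write $X_i=A_iK_i$ with $K_i$ compact. Among the pairs $(a_1,a_2)\in A_1\times A_2$ with $a_1K_1\cap a_2K_2\neq\emptyset$, the element $a_1^{-1}a_2$ takes finitely many values. Pairs giving the same value differ by left multiplication by an element of $A_1\cap A_2$.

Now apply Lemma 1 twice more.

- Put $E=A_1\cap A_2\cap G_0$. Choose $G_1$ of finite index, with $E\le G_1\le G_0$, so that every $g\in G_1$ for which $gX_3$ meets $X_1\cap X_2$ lies in $EA_3$.
- Put $P=A_1\cap G_1$. Choose $\Gamma$ of finite index, with $P\le\Gamma\le G_1$, so that every $g\in\Gamma$ for which $gX_2$ meets $X_1$ lies in $PA_2$.

Then $E\le P\le\Gamma$. Given a triple as in (c), translate it by an element of $\Gamma$ so that its first wall is $X_1$. Next translate it by an element of $P$, which preserves $X_1$, so that its second wall is $X_2$. Finally translate it by an element of $E$, which preserves $X_1$ and $X_2$, so that its third wall is $X_3$. ∎

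### The map

Fix this $\Gamma$ and put $M_1=\mathbb H^3/\Gamma$. The walls form a locally finite family, since $A_i\cap\Gamma$ acts cocompactly on $X_i$. For a wall $X=gX_i$ put $u_X=u_i\circ g^{-1}$, which is well defined by (a). On any connected set disjoint from $X$, the function $u_X$ is constantly $0$ or constantly $1$.

Define a smooth map $h=(h_1,h_2,h_3)\colon M_1\to T^3$ by the $\Gamma$-invariant formula

$$h_i(x)=\sum_{X\text{ of type }i}\big(u_X(x)\bmod 1\big),\qquad x\in\mathbb H^3 .$$

At each point at most one term is nonzero.

Regard $I$ as a subset of $T^3$. Then $h(x)\in I$ exactly when $x$ is interior to a wall of each type. By (c), $h^{-1}(I)$ is therefore the image of $D$ in $M_1$. If $g\in\Gamma$ and $gD$ meets $D$, then $g\in A_1\cap A_2\cap A_3$ by (a). So $g$ preserves the bounded set $D$, and $g=1$ because $G$ is discrete and torsion-free. Thus

$$D \text{ projects diffeomorphically onto } h^{-1}(I), \text{ and } h=u \text{ on } D.\tag{2}$$

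Let $\tilde h\colon\mathbb H^3\to\mathbb R^3$ be a lift of $h$. Then

$$\tilde h_i(x)-\tilde h_i(x')=\sum_{X\text{ of type }i}\big(u_X(x)-u_X(x')\big).\tag{3}$$

Indeed, only walls meeting the segment $[x,x']$ contribute to the sum. So both sides are continuous in $x$, agree modulo $1$, and vanish at $x=x'$.

## 3. The closing property

**Lemma 3.** *Every finite nonempty set $\mathcal F$ of walls contains a wall $X$ such that the members of $\mathcal F$ that meet $X$ pairwise meet.*

*Proof.* Fix $o\in\mathbb H^3$ and choose $X\in\mathcal F$ farthest from $o$. Let $a$ be the point of $X$ nearest to $o$. By (b), it suffices to show that $d(a,Y)<4$ for every $Y\in\mathcal F$ that meets $X$.

Let $w\in X\cap Y$, and let $b$ be the point of $Y$ nearest to $o$. By convexity of $X$, either $a\in\{o,w\}$ or the triangle $oaw$ has angle at least $\pi/2$ at $a$. In a hyperbolic triangle, a vertex with such an angle is within $\log(1+\sqrt2)<1$ of the opposite side. So there is $a'\in[o,w]$ with $d(a,a')<1$. Likewise there is $b'\in[o,w]$ with $d(b,b')<1$. By the choice of $X$,

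$$d(o,b')<d(o,b)+1\le d(o,a)+1<d(o,a')+2 .$$

Hence $a'$ is within $2$ of the subsegment $[b',w]$. By convexity, this subsegment lies in the $1$-neighbourhood of $Y$. So $d(a,Y)<1+2+1$. ∎

Say that a wall $X$ *distinguishes* two points $x,x'\in\mathbb H^3$ if $u_X(x)\ne u_X(x')$. Write $x\sim x'$ if the walls that distinguish $x$ and $x'$ pairwise meet. This relation is reflexive and symmetric, and

$$d(x,x')\le8\quad\Longrightarrow\quad x\sim x'\quad\Longrightarrow\quad|\tilde h(x)-\tilde h(x')|\le\sqrt3.\tag{4}$$

The first implication follows from (b), since every distinguishing wall meets $[x,x']$. The second follows from (3), since by (a) there is at most one distinguishing wall of each type.

**Lemma 4.** *Every cycle $x_0\sim x_1\sim\dots\sim x_m\sim x_0$ with $m\ge3$ has a chord. That is, $x_k\sim x_l$ for some $k,l$ with $l\ge k+2$ and $(k,l)\ne(0,m)$.*

*Proof.* Let $\mathcal F$ be the finite set of walls that distinguish some two of the $x_k$. If $\mathcal F$ is empty, then $x_0\sim x_2$. Otherwise take $X\in\mathcal F$ as in Lemma 3. Call an edge of the cycle *cut* if $X$ distinguishes its ends. Since $u_X$ is not constant on the cycle, at least two edges are cut.

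Let $Y$ be a wall disjoint from $X$, and let $\varepsilon\in\{0,1\}$ be the value of $u_Y$ on $X$. We claim that $u_Y=\varepsilon$ at both ends $x,x'$ of any cut edge. Since $x\sim x'$ and $Y$ misses $X$, we have $u_Y(x)=u_Y(x')$. If this value were not $\varepsilon$, both points would lie in $\{u_Y\ne\varepsilon\}$. That set is connected and disjoint from $X$, so $X$ could not distinguish them. This proves the claim.

Consequently, a wall that distinguishes two endpoints of cut edges must meet $X$, and it belongs to $\mathcal F$. By the choice of $X$, such walls pairwise meet. So all endpoints of cut edges are pairwise related by $\sim$. There are at least three such vertices. The cycle has length at least four, so two of them are not consecutive. ∎

**Proposition 5.** *Let $(V,\rho)$ be a metric space and $j\colon V\to\mathbb R^3$ a map such that*

$$\rho(y,y')<4\quad\Longrightarrow\quad\rho(y,y')=|j(y)-j(y')|.\tag{5}$$

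*Let $\gamma\colon[0,1]\to\mathbb H^3$ and $\lambda\colon[0,1]\to V$ be paths such that $\tilde h\circ\gamma-j\circ\lambda$ is constant. If $\gamma$ is closed, then so is $\lambda$.*

*Proof.* Call $s,s'\in[0,1]$ *linked* if $\gamma(s)\sim\gamma(s')$ and $\rho(\lambda(s),\lambda(s'))<2$. We prove the following by induction on $m$.

> If consecutive terms of $s_0,\dots,s_m$ are linked and $\gamma(s_0)\sim\gamma(s_m)$, then $s_0$ and $s_m$ are linked.

If $m\le2$, then $\rho(\lambda(s_0),\lambda(s_m))<4$. So (5) and (4) give

$$\rho(\lambda(s_0),\lambda(s_m))=|\tilde h(\gamma(s_0))-\tilde h(\gamma(s_m))|\le\sqrt3<2 .$$

If $m\ge3$, Lemma 4 gives a chord $\gamma(s_k)\sim\gamma(s_l)$. The inductive hypothesis, applied to $s_k,\dots,s_l$, shows that $s_k$ and $s_l$ are linked. Applied to the shorter sequence $s_0,\dots,s_k,s_l,\dots,s_m$, it then shows that $s_0$ and $s_m$ are linked. This completes the induction.

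By (4) and uniform continuity, consecutive points of a fine subdivision of $[0,1]$ are linked. Since $\gamma(0)=\gamma(1)$, it follows that $0$ and $1$ are linked. Now (5) gives $\rho(\lambda(0),\lambda(1))=|\tilde h(\gamma(0))-\tilde h(\gamma(1))|=0$. ∎

## 4. Proof of the theorem

**Step 1: immerse.** Let $B\subset N$ be a smooth closed ball with centre $*$, and put $V=N\setminus\operatorname{int}B$. By (I) there is an orientation-preserving immersion $j_0\colon N\setminus\{*\}\to\mathbb R^3$. For $t>0$ and $v\in\mathbb R^3$, put $j=tj_0+v$. Let $\rho$ be the distance on $N\setminus\{*\}$ defined by the flat Riemannian metric pulled back by $j$.

Since $V$ is compact, there is $r>0$ such that each $y\in V$ has a neighbourhood that $j_0$ maps diffeomorphically onto the $r$-ball about $j_0(y)$. Hence, for all large $t$ and all $v$:

- condition (5) holds on $V$;
- $j$ maps some open set $J\subset\operatorname{int}V$ diffeomorphically onto an integer translate of $I$.

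Fix such a $t$.

**Step 2: pull back.** The map $M_1\times V\to T^3$ given by $(x,y)\mapsto h(x)-tj_0(y)$ is a submersion. By Sard's theorem, choose $v$ so that its class in $T^3$ is a regular value of the restriction to $M_1\times\partial V$. Then

$$W=\{(x,y)\in M_1\times V:\ h(x)=j(y)\bmod\mathbb Z^3\}$$

is a compact, possibly disconnected 3-manifold with $\partial W=W\cap(M_1\times\partial V)$. Let $p\colon W\to M_1$ and $q\colon W\to V$ be the projections. On $W$ we have

$$dh\circ dp=t\;dj_0\circ dq.\tag{6}$$

Since $dj_0$ is invertible, $p$ is an immersion. Orient $W$ by means of $p$.

By (2), $p$ identifies $q^{-1}(J)$ with $D$, while $j$ identifies $J$ with $I$. Under these identifications $q$ becomes $u\colon D\to I$. In particular, $q^{-1}(J)$ is connected. Replace $W$ by the component containing $q^{-1}(J)$. By (1), the map $q\colon(W,\partial W)\to(V,\partial V)$ has degree one.

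**Step 3: embed.** The subgroup $H=p_*\pi_1(W)\le\Gamma$ is finitely generated, and $p$ lifts to a $\pi_1$-surjective immersion $\hat p\colon W\to\mathbb H^3/H$. We claim that $\hat p$ is injective.

Suppose $\hat p(w)=\hat p(w')$, and join $w$ to $w'$ by a path $\sigma$ in $W$. Since $\hat p$ is $\pi_1$-surjective, we may precede $\sigma$ by a loop at $w$ so that the loop $\hat p\circ\sigma$ becomes null-homotopic. Then $p\circ\sigma$ lifts to a closed path $\gamma$ in $\mathbb H^3$. Put $\lambda=q\circ\sigma$. The continuous function $\tilde h\circ\gamma-j\circ\lambda$ takes values in $\mathbb Z^3$, so it is constant. Proposition 5 gives $q(w)=q(w')$. Also $p(w)=p(w')$, so $w=w'$, as claimed.

By (L1), $p$ therefore lifts to an embedding of $W$ in a finite cover $M'$ of $M_1$. We regard $W$ as a codimension-zero submanifold of $M'$.

**Step 4: collapse.** Let $c\colon N\to N$ be a smooth map, homotopic to the identity, with $c(B)=\{*\}$. Define

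$$f=c\circ q\ \text{ on }W,\qquad f=*\ \text{ on }M'\setminus W .$$

This map is continuous because $q(\partial W)\subset B$. It factors as

$$M'\longrightarrow W/\partial W\longrightarrow V/\partial V=N/B\longrightarrow N,$$

and each arrow takes the fundamental class to the fundamental class. Hence $f$ has degree one.

Finally, give $N$ a Riemannian metric. By (6), on $\operatorname{int}W$ we have

$$\|df\|\le \frac Kt,\qquad K=\max_N\|dc\|\cdot\max_V\|(dj_0)^{-1}\|\cdot\max_{M_1}\|dh\| .$$

Since $f$ is continuous and is constant off $\operatorname{int}W$, it is $(K/t)$-Lipschitz. The maps $c$, $j_0$ and $h$ do not depend on $t$, so in Step 1 we may take $t\ge K/\kappa$. Then $f$ is $\kappa$-Lipschitz. ∎
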